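\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\cMgn}{\bM_{g,n}}
\newcommand{\cMga}{\bM_{g,\cA}}
\newcommand{\Mga}{\overline{M}_{g,\cA}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title[Log canonical models and weighted curves]
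{Log canonical models for $\overline{\mathcal{M}}_{g,n}$ and weighted curves
with elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moon showed that the log canonical model of $\overline{\mathcal{M}}_{g,n}$ for
$K+11\lambda+\sum a_i\psi_i$ is Hassett's space with weights $a_i$. We find the
exact range of coefficients $t$ that can replace $11$; for $g\ge2$ it is $t>9$.
For $g\ge3$, all weights and $13/2<t\le 9$, we identify the model with a good
moduli space of weighted curves with nodes, cusps, tacnodes and triple points.
\end{abstract}

\maketitle

\section{Introduction}

Every $\QQ$-divisor $D$ on a projective variety $X$ has an associated model
\[
X(D):=\proj\bigoplus_{k\ge0}H^0(X,\cO(\lfloor kD\rfloor)).
\]
When $X$ is a moduli space, one would like to know what $X(D)$ parameterizes.
For the stack $\cMgn$ of stable pointed curves, two kinds of answers are
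familiar. In one the marked points are allowed to collide, and in the other the
curve acquires worse singularities. Both occur for the divisors
\[
\Delta_t:=K_{\cMgn}+t\lambda+\sum_{i=1}^na_i\psi_i,
\]
where $n\ge1$, $t\in\QQ$, and $\cA=(a_1,\dots,a_n)$ is a weight datum, that is,
$a_i\in(0,1]\cap\QQ$. Moon \cite{Moo11} proved that $\cMgn(\Delta_{11})$ is
Hassett's space $\Mga$ of weighted stable curves (\cite{Has03}). We determine
what happens when $t$ decreases.

\begin{theorem}\label{thm-main}
Let $\cA$ be any weight datum.
\begin{enumerate}
\item Let $g\ge1$ and $t\ge0$. The natural rational map
$\Mga\dashrightarrow\cMgn(\Delta_t)$ is an isomorphism if and only if $t>t_0$,
where
\[
t_0=\begin{cases}9,& g\ge2,\\
9-(n-2)\max(0,1-\sum a_i),& g=1.\end{cases}
\]
\item Let $g\ge3$ and $13/2<t\le9$. The $(t,\cA)$-semistable curves of
Definition \ref{dfn-semistable} form a smooth algebraic stack $\cMga(t)$, and
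$\cMgn(\Delta_t)$ is its good moduli space.
\end{enumerate}
\end{theorem}

A $(t,\cA)$-semistable curve satisfies Hassett's two conditions for the same
weights $\cA$: the divisor $\omega_C+\sum a_ix_i$ is ample, and the points
$x_i$, $i\in I$, can coincide only if $w_I:=\sum_{i\in I}a_i\le1$. The weights
also decide when each singularity appears.
\begin{center}
\begin{tabular}{l|l}
singularity & appears for\\ \hline
cusp & $t\le9$\\
tacnode attaching a line that carries only $x_i$ & $t\le8-a_i$\\
tacnode attaching no rational tail & $t\le7$\\
tacnode attaching a rational tail with markings $I$ &
 $t\le7-(|I|-2)\max(0,1-w_I)$\\
triple point attaching two lines that carry $x_i$, $x_j$ & $t\le7-a_i-a_j$
\end{tabular}
\end{center}
For $g\ge4$ the description fails at $t=13/2$ for every $\cA$
(Remark \ref{rem-sharp}). We do not describe the models with $t\le13/2$, nor
those with $g\le2$ and $t\le t_0$.

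We recall the earlier work. That Hassett's spaces are log canonical models in
every genus is due to Fedorchuk \cite{Fed11}, who used different divisors.
Moon's formula was proved first in genus zero (\cite{Moo13}) and then in general
(\cite{Moo11}). The Hassett--Keel program was carried through the first flip by
Hassett and Hyeon for $n=0$ (\cite{HH09,HH13}), and through the second flip by
Alper, Fedorchuk, Smyth and van der Wyck for all $n$
(\cite{AFSW17,AFS17a,AFS17b}); see \cite{TV26} for a recent account. Their
divisor $K+\alpha\delta+(1-\alpha)\psi$ is proportional to $\Delta_t$ for
$\cA=(1,\dots,1)$ and $\alpha=2t/(13+t)$. Their critical values $9/11$, $7/10$,
$2/3$ correspond to $t=9$, $7$, $13/2$. So Theorem \ref{thm-main} was known on
the slices $t=11$ and $\cA=(1,\dots,1)$, and we use both as input.

Codogni, Tasin and Viviani \cite{CTV23,CTV21} constructed partial contractions
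and flips of the locus of elliptic bridges, with distinct marked points, and
Gori \cite{Gor25} studied further semistable loci in the same stack of tacnodal
curves. Section \ref{sec-tacnodal} follows this approach. In genus one, models
with elliptic singularities were found by Smyth \cite{Smy11a,Smy11b}. The idea
of predicting critical values from characters of automorphism groups, including
for singularities with dangling lines, comes from \cite{AFS16}.

The main new step is Proposition \ref{prop-positivity}. It says that $\Delta_t$
becomes nef after removing a monomial base ideal, whose exponents are cut out by
one linear inequality for each rational tail and each genus one subcurve.

Section \ref{sec-glossary} fixes notation and defines semistability. Section
\ref{sec-tacnodal} constructs an intermediate model and the monomial ideal.
Section \ref{sec-positivity} contains the positivity result, and Section
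\ref{sec-proof} deduces the theorem. We work over $\mathbb{C}$.

\section{A glossary of divisors and curves}\label{sec-glossary}

We write $D_{h,I}$ and $D_{irr}$ for the boundary divisors, $D_{nod}$ for their
sum, and $\kappa=12\lambda-D_{nod}$. Put
\[
\mu:=11-t,\qquad c_I:=2+(|I|-2)\max(0,1-w_I),\qquad c_i:=c_{\{i\}}=1+a_i .
\]
Since $K_{\cMgn}=13\lambda-2D_{nod}+\sum\psi_i$, we have
$\Delta_t=2\kappa-\mu\lambda+\sum c_i\psi_i$. Note that $1<c_i\le2$, and
$c_I\ge2$ if $|I|\ge2$. For disjoint nonempty $I,J$,
\begin{equation}\label{eqn-subadditive}
c_{I\cup J}<c_I+c_J .
\end{equation}
Indeed, the difference is $|I|w_J+|J|w_I$ if $w_{I\cup J}\le1$, and otherwise
$c_{I\cup J}=2$.

Let $\varphi_\cA:\cMgn\to\cMga$ be the reduction morphism.

\begin{theorem}[{\cite[Section 4]{Moo11}}]\label{thm-Moon}
The divisor $\varphi_{\cA*}\Delta_{11}$ is ample, and
\[
P_t:=\varphi_\cA^*\varphi_{\cA*}\Delta_t=\Delta_t-\sum_{|I|\ge2}(c_I-2)D_{0,I}.
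\]
\end{theorem}

The formula is stated there for $t=11$. It holds for all $t$ because $\lambda$
is pulled back from $\cMga$. As $\Delta_t-P_t$ is effective and exceptional,
$\Delta_t$ and $\varphi_{\cA*}\Delta_t$ have the same section ring. For $t\ge0$
this ring is finitely generated by \cite[Corollary 1.1.2]{BCHM10}: the class
$t\lambda+\sum a_i\psi_i$ is nef and big, so $\Delta_t$ is the log canonical
class of a klt pair on the coarse moduli space.

For numbers $b_p$ and a set $J$ of indices, we write $b(J)=\sum_{p\in J}b_p$.

\begin{lemma}\label{lem-identities}
On $\bM_{h,N}$, let $N=S\sqcup M$, let $b_p>0$ for $p\in N$, and put
\[
R=2\kappa-\mu\lambda+\sum_{p\in N}b_p\psi_p-\sum_{J\subset M}(b(J)-2)D_{0,J}.
\]
\begin{enumerate}
\item Suppose $2h-2+|S|>0$. Let $f$ forget $M$, and let $\omega_j$ be the
pull-back of the nef class $\psi_j$ from $\bM_{h,S\cup\{j\}}$. Then
\[
R=f^*\Bigl(2\kappa-\mu\lambda+\sum_{p\in S}b_p\psi_p\Bigr)
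+\sum_{p\in S}(b_p-2)\sum_{J\cap S=\{p\}}D_{0,J}+\sum_{j\in M}b_j\omega_j .
\]
\item If $h=1$ and $S=\emptyset$, then $R=(b(N)-\mu)\lambda$.
\item If $h=0$ and $S=\{p,q\}$, then, with $\theta_A=b(A)/b(M)$,
\[
R=\sum_{\emptyset\ne A\subsetneq M}
\bigl((1-\theta_A)b_p+\theta_Ab_q-2\bigr)D_{0,A\cup\{p\}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We substitute standard relations (\cite{AC98}). For (1) they are
\[
\kappa=f^*\kappa-\sum_{|J\cap S|\le1}D_{0,J},\quad
\psi_p=f^*\psi_p+\sum_{J\cap S=\{p\}}D_{0,J},\quad
\psi_j=\omega_j+\sum_{j\in J\subset M}D_{0,J}.
\]
For (2) they are $\kappa=-\sum D_{0,J}$ and
$\psi_j=\lambda+\sum_{J\ni j}D_{0,J}$. In genus zero $\kappa=-D_{nod}$, and
$\psi_x$ is the sum of the $D_{0,J}$ with $x\in J$ and $y,z\notin J$, for any
two other markings $y,z$. For $\psi_j$ use $p,q$. For $\psi_p$ use $q,j$ and
average over $j\in M$ with weights $b_j/b(M)$, and likewise for $\psi_q$.
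\end{proof}

Let $\Gamma$ be the dual graph of a stable pointed curve. A vertex $v$ has a
genus $h_v$ and a set $N_v$ of legs and half-edges. Subcurves are always
connected, and their genus is the arithmetic genus. For a subcurve $H$, let
$\partial H$ consist of the legs on $H$ and the edges joining $H$ to its
complement. An edge has \emph{type $(h,I)$} if it corresponds to $D_{h,I}$. Put
$c_e=c_I$ if $e$ has type $(0,I)$, and $c_e=2$ for all other edges. A function
$b$ on the edges is always extended to half-edges in the obvious way, and to
legs by $b_i=c_i$.

A \emph{family of type $\Gamma$} is a morphism $B\to\prod_v\bM_{h_v,N_v}$ from a
smooth complete connected curve whose image meets the interior. A vertex
\emph{moves} if its factor is nonconstant in moduli. We write $B_v$ for the
family obtained by making all factors except that of $v$ constant. The graph
$\Gamma_x$ of the fiber over $x\in B$ has the \emph{old} edges of $\Gamma$ and
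some \emph{new} edges. Each new edge $e$ arises in a vertex of $\Gamma$, and its
smoothing parameter vanishes on $B$ to an order $\ell_e>0$. Put
$\Delta_v(b)=2\kappa-\mu\lambda+\sum_{p\in N_v}b_p\psi_p$. The formulas for
restriction to the boundary give
\begin{equation}\label{eqn-restriction}
P_t\cdot B=\sum_vP_t\cdot B_v
=\sum_v\deg\Delta_v(c)-\sum_{x\in B}\ \sum_{e\text{ new}}(c_e-2)\ell_e .
\end{equation}

We now turn to singular curves. Cusps, tacnodes and ordinary planar triple
points will be called \emph{elliptic singularities}. Let $\cW_\cA$ be the stack
of connected reduced projective curves of genus $g$, with nodes and elliptic
singularities and with $n$ smooth marked points, that satisfy Hassett's two
conditions. It is smooth and of finite type, it has affine diagonal, and the
complement of $\cMga$ in it has codimension at least two.

\begin{definition}
Let $C$ be such a curve.
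\begin{enumerate}
\item The \emph{special points} of $C$ are the points of its normalization that
are marked or lie over singular points. Coincident markings count as one point.
A \emph{two-pointed line} is a rational component of the normalization with
exactly two special points.
\item A \emph{piece} of $C$ is a connected component of the partial
normalization at some set of singular points. Its \emph{ends} are its marked
points and its points over that set.
\item A \emph{tail of type $(h,I)$ at $p$} is a piece of genus $h$ with markings
$I$ whose only unmarked end is $p$. It is \emph{nodal} if $p$ lies over a node.
A nodal tail is \emph{light} if it has type $(0,I)$ with $w_I\le1$, and
\emph{bare} if it has type $(1,\emptyset)$. It is a \emph{fork tail} if it has
type $(1,\{i,j\})$ with $2+c_i+c_j\le\mu$, that is, $t\le7-a_i-a_j$.
\item For a special point $p$, put $c_p=c_I$ if $p$ carries exactly the markings
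$I\neq\emptyset$, or if there is a tail of type $(0,I)$ at $p$. Otherwise put
$c_p=2$.
\end{enumerate}
\end{definition}

\begin{definition}\label{dfn-semistable}
Let $g\ge3$ and $13/2<t\le9$. A curve in $\cW_\cA$ is
\emph{$(t,\cA)$-semistable} if it has no bare tails and no fork tails, and there
are rational numbers $b_p$, indexed by its special points, such that:
\begin{enumerate}
\item[(S1)] $b_p\ge c_p$, with equality at marked points and over nodes;
\item[(S2)] the sum of $b_p$ over the branches of each elliptic singularity is
$11-t$;
\item[(S3)] the two special points of a two-pointed line have the same value;
\item[(S4)] the sum of $b_p$ over the ends of each genus one piece is at least
$11-t$.
\end{enumerate}
\end{definition}

\begin{remark}
For $7<t\le9$ the numbers $b_p$ are forced, and the definition reads as follows.
The singularities are nodes, cusps, and tacnodes attaching a line that carries a
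single point $x_i$ with $t\le8-a_i$. There are no nodal tails of type
$(1,\emptyset)$, and none of type $(1,\{i\})$ with $t<8-a_i$.
\end{remark}

\section{A semistable locus of tacnodal curves}\label{sec-tacnodal}

In this section and the next, $g\ge3$ and $2\le\mu<9/2$. In this section we also
allow $n=0$.

Let $\cZ=\cMgn(7/10)$ be the open substack of $\cW_{(1,\dots,1)}$ of curves with
no triple points and no tails of type $(1,\emptyset)$. Let
$\Upsilon:\cMgn\to\cZ$ be the morphism that replaces bare tails by cusps
(\cite{HH09,CTV23}). An \emph{atom} is a union of two lines along a tacnode,
with one further special point on each line. A \emph{bridge} of a curve in $\cZ$
is a genus one piece with two ends, neither over a cusp, that contains no
tacnode and no separating node. We use the following results.

\begin{theorem}[\cite{AFSW17,AFS17a,AFS17b}]\label{thm-AFS}
\
\begin{enumerate}
\item The stack $\cZ$ has a projective good moduli space $\pi:\cZ\to Z$. The
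closed point to which a curve specializes is obtained by replacing each tacnode
and each bridge by a nodally attached atom, and stabilizing.
\item Let $C_0$ be a closed point with $r$ atoms. Then
$\mathrm{Aut}(C_0)^\circ=\mathbb{G}_m^r$; let $\epsilon_1,\dots,\epsilon_r$ be
its basic characters. The deformation space has three coordinates $s_k$
deforming the $k$-th tacnode, of weights
$-2\epsilon_k,-3\epsilon_k,-4\epsilon_k$. It has a smoothing parameter $z_e$ for
each node $e$, whose weight is the sum of the $\epsilon_k$ over the atoms
through $e$. The remaining coordinates are invariant.
\item If $n=0$, there is an open substack of $\cZ$, with complement of
codimension at least two, that has a projective good moduli space on which
$K+t\lambda$ descends to an ample class.
\end{enumerate}
\end{theorem}

The substack in (3) is $\bM_g(\alpha)$ with $\alpha=2t/(13+t)\in(2/3,9/11]$.

For a node $e$, put $\beta_e=\mu$ if it attaches a bare tail,
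$\beta_e=\mu-c_i-c_j$ if it attaches a fork tail with markings $i,j$, and
$\beta_e=c_e$ otherwise. For a marked point put $\beta_i=c_i$. Let $D_e$ be the
boundary divisor corresponding to $e$, and define
\[
F=\sum(\beta_e-2)D_e\ \text{ on }\cMgn,\qquad
L=(24-\mu)\lambda-\sum\beta_eD_e+\sum c_i\psi_i\ \text{ on }\cZ,
\]
with one term for each boundary divisor. Since
$\Upsilon^*\lambda=\lambda+D_{1,\emptyset}$ and
$\Upsilon^*D_{irr}=D_{irr}+12D_{1,\emptyset}$ (\cite{CTV23}), we have
$\Upsilon^*L=\Delta_t-F$.

From now on $m$ denotes a sufficiently divisible positive integer. Let
$\cY\subset\cZ$ be the open substack on which $\pi^*\pi_*\cO(mL)\to\cO(mL)$ is
surjective. By relative GIT (\cite[Section 11]{Alp13}), it has the good moduli
space
\[
Y=\proj_Z\bigoplus_{k\ge0}\pi_*\cO(kmL).
\]
This is a normal projective variety, and $L$ descends to a class on $Y$ that is
ample over $Z$.

\begin{lemma}\label{lem-sections}
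$H^0(\cMgn,m\Delta_t)=H^0(\cZ,mL)=H^0(Y,mL)$.
\end{lemma}

\begin{proof}
The second equality holds by construction. Since $\Upsilon$ is an isomorphism
over an open substack with complement of codimension two, it remains to see that
every section of $m\Delta_t$ vanishes along $mF$. For $D_{0,I}$ this follows
from Theorem \ref{thm-Moon}. A divisor $D_e$ of bare tails or of fork tails is
swept out by curves $B$ along which the tail moves in a pencil of plane cubics,
with base points as its special points. For these, $\Delta_t\cdot B=2-\beta_e$
and $D_e\cdot B=-1$, which gives the required vanishing.
\end{proof}

For a branch $p$ of a tacnode, let $\beta_p$ be the value of $\beta$ at the node
that appears at $p$ when the tacnode is replaced by an atom. If there is a tail
of type $(0,\{i\})$ at $p$, this means $\beta_p=c_i$. Over a cusp put
$\beta_p=2$.

\begin{lemma}\label{lem-Y}
A curve $C\in\cZ$ lies in $\cY$ if and only if there are numbers $b_p$ satisfying
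\textup{(S1)} with $\beta$ in place of $c$, \textup{(S2)}, \textup{(S3)}, and
\textup{(S4)} for pieces with two ends.
\end{lemma}

\begin{proof}
We work in an \'etale slice (\cite{AHR20}) at the closed point to which $C$
specializes. Let $e_k,e_k'$ be the two ends of the $k$-th atom. For the $k$-th
factor of the torus, $\lambda$ has weight $-1$, so does $\psi_i$ if $x_i$ lies
on the atom, and the discriminant of the tacnode has weight $-12$
(\cite{AFS16}). Hence $L$ has weight
$\sum_k(\mu-\beta_{e_k}-\beta_{e_k'})\epsilon_k$. The local sections of $mL$
therefore generate, up to integral closure, the same ideal as the monomials
\begin{equation}\label{eqn-monomials}
\prod_ez_e^{m(b_e-\beta_e)}\prod_ks_k^{u_k},\qquad b_e\ge\beta_e,\quad
2u_{k1}+3u_{k2}+4u_{k3}=m(b_{e_k}+b_{e_k'}-\mu).
\end{equation}
The finite group of components does not matter here, because taking its
invariants gives an integral extension. So $C\in\cY$ if and only if there are
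$b_e\ge\beta_e$, with equality when $z_e(C)=0$, such that
$b_{e_k}+b_{e_k'}\ge\mu$, with equality when $s_k(C)=0$.

The atoms with $s_k(C)=0$ come from the tacnodes of $C$, and the others from its
bridges. Their ends correspond to special points of $C$, the two points of a
two-pointed line being identified. This gives the stated conditions, with (S4)
imposed on bridges. Any other genus one piece with two ends either has an end
over a cusp, or is a bridge or an atom, possibly prolonged by two-pointed lines.
For these (S4) follows from the other conditions.
\end{proof}

For a stable graph $\Gamma$, define the polyhedron
\[
Q(\Gamma)=\{(b_e)\mid b_e\ge c_e\text{ for all edges},\
b(\partial H)\ge\mu\text{ for all genus one subcurves }H\}.
\]
We only use its rational points. Since $\partial H$ contains an edge, the
inequalities $b_e\ge c_e$ alone imply
\begin{equation}\label{eqn-five}
b(\partial H)>5\quad\text{unless $|\partial H|\le2$, or $\partial H$ is one edge
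and two legs.}
\end{equation}
Call a genus one subcurve $H$ \emph{small} if $|\partial H|\le2$ and no edge of
$\partial H$ attaches a bare tail lying outside $H$. The small subcurves of a
stable curve $C$ are its bare tails and the preimages of the bridges of
$\Upsilon(C)$. So by Theorem \ref{thm-AFS}(1), a family of type $\Gamma$ maps to
a point of $Z$ if and only if every moving vertex lies in a small subcurve. By
\eqref{eqn-five}, $Q(\Gamma)$ is also defined by the inequalities
$b_e\ge\beta_e$ together with $b(\partial H)\ge\mu$ for small $H$.

Pull back the relative base ideal of $mL$ by $\Upsilon$ and multiply it by
$\cO(-mF)$. By \eqref{eqn-monomials}, near a curve with graph $\Gamma$ the
resulting ideal is generated, up to integral closure, by the monomials
$\prod z_e^{m(b_e-2)}$ with $b\in Q(\Gamma)$. Let $\tM\to\cMgn$ be its normalized
blow-up, on which it becomes $\cO(-m\Xi)$. There is a surjective morphism
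$\tM\to Y$, and $L$ pulls back to $\Delta_t-\Xi$.

For $b\in Q(\Gamma)$, the locally defined divisor
$\Xi_b=\sum(b_e-2)\,\mathrm{div}(z_e)$ on $\tM$ satisfies $\Xi_b\ge\Xi$. We say
that $b$ is \emph{active} at a point of $\tM$ if $\Xi_b=\Xi$ near that point. At
each point the active elements form a nonempty convex set. For a family $B$ of
type $\Gamma$ and $b\in Q(\Gamma)$, define
\begin{equation}\label{eqn-d}
d(B,b)=\sum_v\deg\Delta_v(b)
-\sum_{x\in B}\min_{b'}\sum_{e\text{ new}}(b_e'-2)\ell_e ,
\end{equation}
where $b'$ runs over the elements of $Q(\Gamma_x)$ that extend $b$. Such
extensions exist, as one can give large values to the new edges. The function
$d(B,b)$ is concave in $b$. It is nondecreasing in $b$, because psi classes are
nef.

\begin{lemma}\label{lem-degree}
Let $B$ be a family of type $\Gamma$.
\begin{enumerate}
\item If $B$ is lifted to $\tM$ and $b$ is active at its generic point, then
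$L\cdot B\ge d(B,b)$.
\item If $b$ is a vertex of $Q(\Gamma)$, then after a finite base change there
is a lift with $L\cdot B=d(B,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an old edge with halves $p,q$, the normal bundle of $\{z_e=0\}$ restricts to
$-\psi_p-\psi_q$ on $B$. Choose an extension $b'$ of $b$ at each $x$. Near $x$,
the divisor $\Xi_{b'}-\Xi$ is effective and does not contain $B$, so it meets
$B$ with some multiplicity $i_x\ge0$. Comparing $\Xi$ with $\Xi_b$ along $B$
gives
\[
L\cdot B=\sum_v\deg\Delta_v(b)-\sum_x\sum_{e\text{ new}}(b'_e-2)\ell_e
+\sum_xi_x .
\]
This proves (1). For (2), choose positive integers $u_e$ such that $b$ is the
only minimum of $\sum u_eb_e$ on $Q(\Gamma)$. Lift the generic point of $B$ as
the limit of an arc with $\mathrm{ord}\,z_e=u_e$. Then $b$ is the only active
element there. An element that is active at $x$ must therefore extend $b$, and
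with this choice of $b'$ all $i_x$ vanish. Hence $L\cdot B\le d(B,b)$.
\end{proof}

\begin{corollary}\label{cor-unpointed}
If $n=0$, then $d(B,b)\ge0$ for all $b\in Q(\Gamma)$. If equality holds, every
moving vertex lies in a small subcurve.
\end{corollary}

\begin{proof}
Removing a locus of codimension two does not change $\pi_*\cO(mL)$. So $Y$ is
the space of Theorem \ref{thm-AFS}(3), and $L$ is ample on $Y$. By Lemma
\ref{lem-degree}(2), $d(B,b)$ is nonnegative at each vertex of $Q(\Gamma)$, and
positive there unless $B$ maps to a point of $Z$. Concavity and monotonicity
extend this to all of $Q(\Gamma)$.
\end{proof}

\section{A positivity result for families of stable curves}
\label{sec-positivity}

\begin{proposition}\label{prop-positivity}
Let $\cA$ be any weight datum, $B$ a family of type $\Gamma$, and
$b\in Q(\Gamma)$. Then $d(B,b)\ge0$. If equality holds, every moving vertex lies
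either in a small subcurve, or in a light tail or fork tail whose attaching edge
$e$ has $b_e=\beta_e$.
\end{proposition}

One cannot simply forget the marked points and apply Corollary
\ref{cor-unpointed}, because the legs contribute to the inequalities defining
$Q(\Gamma)$. We isolate the vertices where this matters and treat them by Lemma
\ref{lem-identities}.

\begin{proof}
If an edge $e$ of type $(0,\{i,j\})$ has $b_e>c_i+c_j$, lower $b_e$ to
$c_i+c_j$. The result is still in $Q(\Gamma)$, as one sees by enlarging a
subcurve by this tail, and $d(B,b)$ does not increase. So we assume
$b_e\le c_i+c_j$ for all such edges.

\medskip
\textsf{Step 1.} An auxiliary unpointed family.
\medskip

Call an edge \emph{outer} if it has type $(0,I)$, and \emph{inner} otherwise.
Call a vertex \emph{outer} if it lies in a rational tail. For any other vertex
write $N_v=S_v\sqcup M_v$, where $S_v$ consists of the halves of inner edges. A
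\emph{chain vertex} is one with $h_v=0$ and $|S_v|=2$. The remaining vertices
are those of the graph $\overline\Gamma$ obtained by forgetting the markings and
stabilizing. The edges of $\overline\Gamma$ are paths of inner edges through
chain vertices.

For a vertex $v$ of $\overline\Gamma$, let $G_v\subset\Gamma$ consist of $v$ and
the chain vertices on the loops of $\overline\Gamma$ at $v$. We distinguish
three kinds of vertices of $\overline\Gamma$.
\begin{itemize}
\item $v$ has \emph{type I} if $G_v$ has genus one, $\partial G_v$ contains at
most two inner edges and at least one leg or outer edge, and no bare tail is
attached to $v$.
\item $v$ has \emph{type II} if $h_v=0$, $S_v=\{p,q,r\}$, $M_v\ne\emptyset$,
there is no loop at $v$ in $\overline\Gamma$, and $p$ can be chosen as follows.
Either $p$ attaches a bare tail to $v$; or no bare tail is attached to $v$, and
$p$ lies on one of two edges of $\Gamma$ that join $v$ to a vertex $v'$ with
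$h_{v'}=0$ and $|S_{v'}|=3$. We fix such a $p$ and an element $j\in M_v$.
\item Otherwise $v$ is \emph{ordinary}.
\end{itemize}

Form $\widehat\Gamma$ from $\overline\Gamma$ by giving genus two to the vertices
of types I and II, and by inserting a vertex of genus two in each edge that
contains a chain vertex and is not a loop. Its genus is at least $g$. Let
$\widehat B$ be the family of type $\widehat\Gamma$ that has the given
$S_v$-pointed curve at each ordinary vertex and is constant elsewhere. Put
$\widehat b=2$ on loops. Every other edge of $\widehat\Gamma$ starts at a vertex
of $\overline\Gamma$ with an edge of $\Gamma$, and we give it the value of $b$
there.

Let $H$ be a genus one subcurve of $\widehat\Gamma$ with $|\partial H|\le2$. It
consists of ordinary vertices. It is a single vertex, or a trivalent rational
vertex with a one-vertex elliptic tail, or two trivalent rational vertices
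joined by two edges. Since types I and II are excluded, either a bare tail of
$\Gamma$ is attached to $H$, or $H$ is a subcurve of $\Gamma$ with the same
boundary. In both cases $\widehat b(\partial H)\ge\mu$. So
$\widehat b\in Q(\widehat\Gamma)$, and the small subcurves of $\widehat\Gamma$
are small subcurves of $\Gamma$. Corollary \ref{cor-unpointed} gives
$d(\widehat B,\widehat b)\ge0$. At each $x\in B$, fix an extension
$\widehat b'$ attaining the minimum in \eqref{eqn-d}.

\medskip
\textsf{Step 2.} An extension $b'$ of $b$ to $\Gamma_x$.
\medskip

Let $e$ be a new edge arising in $v$. We write $e\in D_{0,J}$ if it corresponds
to this divisor of $\bM_{h_v,N_v}$.
\begin{enumerate}
\item[(a)] If $v$ is outer, put $b'_e=c_e$.
\item[(b)] Let $v$ be ordinary or of type II. For $e\in D_{0,J}$, put
$b'_e=b(J)$ if $J\subset M_v$, and $b'_e=b_s$ if $J\cap S_v=\{s\}$. Any other $e$
lies over a new edge $\widehat e$ of $\widehat\Gamma_x$, and we put
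$b'_e=\widehat b'_{\widehat e}$. For type II, add $1/2$ to $b'_e$ if $e$
separates $\{p,q\}$ from $\{r,j\}$, or $\{p,r\}$ from $\{q,j\}$.
\item[(c)] Let $v$ be a chain vertex with $S_v=\{p,q\}$, or a vertex of type I
with $h_v=0$ whose loop in $\overline\Gamma$ has halves $p,q$. Put
$M=N_v\setminus\{p,q\}$. Set $b'_e=b(J)$ for $e\in D_{0,J}$ with $J\subset M$,
and $b'_e=(1-\theta_A)b_p+\theta_Ab_q$ for $e\in D_{0,A\cup\{p\}}$.
\item[(d)] Let $v$ have type I and $h_v=1$. Put $b'_e=b(J)$ for $e\in D_{0,J}$,
and $b'_e=2$ otherwise.
\end{enumerate}
Call $e$ \emph{additive} if it received a value $b(J)$. We always have
$b'_e\ge c_e$, and by \eqref{eqn-subadditive} the inequality is strict for
additive edges.

Let $d_v$ be $\deg\Delta_v(b)$ minus the sum of $(b'_e-2)\ell_e$ over the new
edges arising in $v$, for all $x$. Note that $\ell_{\widehat e}$ is the sum of
the $\ell_e$ over the edges $e$ above $\widehat e$. By \eqref{eqn-restriction}
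and Lemma \ref{lem-identities},
\begin{equation}\label{eqn-contributions}
\begin{aligned}
d_v&=P_{11}\cdot B_v+\textstyle\sum_{s\in N_v}(b_s-c_s)\deg\psi_s
&&\text{in case (a)},\\
\textstyle\sum_vd_v&\ge d(\widehat B,\widehat b)
+\textstyle\sum_v\sum_{k\in M_v}b_k\deg\omega_k
&&\text{summed over ordinary }v,\\
d_v&=\textstyle\sum_{k\in M_v}b_k\deg\omega_k-\deg\omega_j
&&\text{for type II},\\
d_v&=0&&\text{in case (c)},\\
d_v&=(b(N_v)-\mu)\deg\lambda&&\text{in case (d)}.
\end{aligned}
\end{equation}
In the third line we used that $\omega_j$ is the pull-back of any boundary point
of $\bM_{0,\{p,q,r,j\}}$. All right-hand sides are nonnegative, since $b_j>1$
and $b\in Q(\Gamma)$. Thus $d(B,b)\ge\sum d_v\ge0$ follows from the first
sentence of the next claim.

\medskip
\noindent\emph{Claim.} Every genus one subcurve $H$ of $\Gamma_x$ has
$b'(\partial H)\ge\mu$. If equality holds and $\partial H$ contains an additive
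edge arising in $u$, then $u$ lies in a genus one subcurve $G$ of $\Gamma$ with
$b(\partial G)=\mu$.
\medskip

The set $\partial H$ contains an inner edge. By \eqref{eqn-five}, only the
following two cases need proof.

\medskip
\textsf{Step 3.} The claim holds if $\partial H$ contains exactly one inner edge.
\medskip

This edge $e$ cuts off a tail $T\supset H$ of genus one. If $H$ contains an
outer vertex, then by \eqref{eqn-five} we may assume $\partial H=\{e,i,k\}$ with
legs $i,k$. Removing that vertex does not increase $b'(\partial H)$, since an
edge of type $(0,\{i,k\})$ has value at most $c_i+c_k$. So assume that $H$ is
$T$ without its outer vertices. Then by the additive rule
\[
b'(\partial H)=b'_e+\sigma(e),
\]
where $\sigma(e)$ is the sum of the $b_k$ over those $k\in\bigcup_vM_v$ that lie
on $T$. There are five possibilities.
\begin{enumerate}
\item[(i)] $e$ is old. Then $b_e+\sigma(e)\ge\mu$ is an inequality of
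$Q(\Gamma)$.
\item[(ii)] $e\in D_{0,A\cup\{p\}}$ arises in a chain vertex $v$, with $p$ on
$T$. We have $\sigma(q)=\sigma(p)+b(M_v)$ and $\sigma(e)=\sigma(p)+b(A)$. So
\[
b'_e+\sigma(e)=(1-\theta_A)(b_p+\sigma(p))+\theta_A(b_q+\sigma(q))\ge\mu .
\]
\item[(iii)] $e\in D_{0,J}$ arises in a vertex $v$ of type I, and $J$ is not on
$T$. Then $b'_e+\sigma(e)=b(\partial G_v)\ge\mu$.
\item[(iv)] $e\in D_{0,J}$ arises in a vertex $v$ of $\overline\Gamma$, with
$J\cap S_v=\{s\}$ and $J$ on $T$. Then $b'_e\ge b_s$ and $\sigma(e)>\sigma(s)$,
so the inequality is strict.
\item[(v)] $e$ lies over a new edge $\widehat e$. This edge cuts off a
one-vertex elliptic tail of $\widehat\Gamma_x$, because loops were not
subdivided. So $b'_e\ge\mu$.
\end{enumerate}
The list is complete for two reasons. If $v$ has type I and $J$ is on $T$, then
$J$ cannot contain two inner half-edges, since $g\ge3$. If $v$ is a vertex of
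$\overline\Gamma$, $J\cap S_v=\{s\}$ and $J$ is not on $T$, then $v$ is an
elliptic tail of $\overline\Gamma$ with $M_v\ne\emptyset$, so it has type I.

For the second part of the claim, take for $G$ the subcurve belonging to $e$ in
(i), the one belonging to $q$ in (ii), and $G_v$ in (iii). In (v), an additive
edge in $\partial H$ gives $\sigma(e)>0$, so equality does not occur.

\medskip
\textsf{Step 4.} The claim holds if $\partial H$ consists of two inner edges.
\medskip

Now $H$ has one of the three shapes listed in Step 1, and its components arise
in vertices of $\overline\Gamma$. If these are all ordinary, $H$ is also a
subcurve of $\widehat\Gamma_x$ and
$b'(\partial H)\ge\widehat b'(\partial H)\ge\mu$. In this case no edge of
$\partial H$ is additive.

Suppose a component $C_1$ of $H$ arises in a vertex $v$ of type I. If all of $H$
arises in $v$, the additive rule gives $b'(\partial H)=b(\partial G_v)$, and we
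take $G=G_v$. Otherwise $C_1$ is joined to a second component $C_2$ by old
edges. Neither is a bare tail, by the definition of type I. So they are joined
by the two inner edges $q,r$ of $\partial G_v$. The third edge of $C_1$ then has
value $b_q+b_r\ge4$, and $b'(\partial H)\ge6$.

Finally, suppose $C_1$ arises in a vertex $v$ of type II. Then $C_1$ has three
edges $e_p,e_q,e_r$, pointing towards $p,q,r$, and it is joined to a second
component $C_2$ by old edges. The edge pointing towards $j$ is new, so it
belongs to $\partial H$. If $e_p\notin\partial H$, this edge is $e_q$ or $e_r$
and has value at least $5/2$. Hence $b'(\partial H)\ge9/2>\mu$. If
$e_p\in\partial H$, then $p$ attaches a bare tail. Indeed, otherwise $C_2$ would
not be a bare tail either, so $q$ and $r$ would both lead to $C_2$; then $p,q,r$
would all lead to $v'$, forcing $g=2$. Thus $b'_{e_p}\ge b_p\ge\mu$, and again
the inequality is strict. This proves the claim.

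\medskip
\textsf{Step 5.} The case of equality.
\medskip

Suppose $d(B,b)=0$. Then all right-hand sides in \eqref{eqn-contributions}
vanish, and every $b'$ attains the minimum in \eqref{eqn-d}. Let $v$ be a moving
vertex.

If $v$ is outer, then $\varphi_\cA$ contracts $B_v$ by Theorem \ref{thm-Moon}.
So the rational tail that begins at $v$ is light. Every $\psi_s$ has positive
degree on $B_v$, since Kapranov's morphism embeds the interior of
$\bM_{0,N_v}$. So the attaching edge has $b_e=c_e=\beta_e$.

Let $v$ be ordinary or of type II. If the $S_v$-pointed curve were constant,
some $k\in M_v$ would move on it, and $\deg\omega_k$ would be positive. So $v$
moves in $\widehat B$, and it lies in a small subcurve by Corollary
\ref{cor-unpointed}.

In cases (c) and (d) we show that $v$ lies in a genus one subcurve $G$ with
$b(\partial G)=\mu$. In case (c) the points of $M$ lie in
$\mathbb{P}^1\setminus\{p,q\}\cong\mathbb{G}_m$. The ratio of some two of them
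is nonconstant, so it takes the value $1$, and an additive edge arises there. In
case (d), either $b(N_v)=\mu$ and we take $G=v$, or $\deg\lambda=0$. In the
latter case the elliptic curve is isotrivial and the difference of some two
sections is nonconstant. It vanishes somewhere, which again gives an additive
edge. By minimality the value of an additive edge cannot be lowered. So it lies
in some $\partial H$ with $b'(\partial H)=\mu$, and the claim provides $G$.

By \eqref{eqn-five}, such a $G$ is either small or a fork tail with
$b_e=\beta_e$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
We first show that $P_{t_0}$ is nef. Here $\mu=2$ if $g\ge2$, and
$\mu=c_{\{1,\dots,n\}}$ if $g=1$. By \eqref{eqn-restriction} it suffices to
consider the families $B_v$. If $h_v=0$, then
$P_{t_0}\cdot B_v=P_{11}\cdot B_v\ge0$. If $h_v\ge1$, then
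\eqref{eqn-subadditive} gives $P_{t_0}\cdot B_v\ge\deg R$, where $R$ is the
class of Lemma \ref{lem-identities} for $S=\emptyset$ and $b=c$. For $h_v\ge2$
this class is nef, because $2\kappa-2\lambda=2(11\lambda-D_{nod})$ is nef on
$\bM_{h_v}$ (\cite[Theorem 1.3]{CH88}). For $h_v=1$ it equals
$(c(N_v)-\mu)\lambda$. We have $c(N_v)\ge\mu$, because $N_v$ contains a
half-edge if $g\ge2$, and by \eqref{eqn-subadditive} if $g=1$.

For $t>t_0$, the class $\varphi_{\cA*}\Delta_t$ is a positive multiple of
$\varphi_{\cA*}\Delta_{11}$ plus a nonnegative combination of the nef classes
$\varphi_{\cA*}\Delta_{t_0}$ and $\lambda$. So it is ample, and
$\cMgn(\Delta_t)\cong\Mga$.

Conversely, suppose the natural map is an isomorphism. By finite generation,
$m\varphi_{\cA*}\Delta_t\sim A+E$ with $A$ ample, $E$ effective, and
$H^0(kA)=H^0(kA+kE)$ for all $k$. Since $kA+E$ is base point free for large $k$,
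we get $E=0$, so $\varphi_{\cA*}\Delta_t$ is ample. On a family in which only a
one-pointed elliptic curve moves, it has degree $(t-t_0)\deg\lambda$. Hence
$t>t_0$.
\end{proof}

From now on $g\ge3$ and $13/2<t\le9$. Put $X=\cMgn(\Delta_t)$.

\begin{proposition}\label{prop-semiample}
The class $L$ is semiample on $Y$ and defines a birational morphism $Y\to X$. In
particular, $\cY$ is the complement of the stable base locus of $L$ in $\cZ$.
\end{proposition}

\begin{proof}
Every curve in $Y$ is dominated by a family of some type $\Gamma$ lifted to
$\tM$. So $L$ is nef, by Lemma \ref{lem-degree} and Proposition
\ref{prop-positivity}. By Lemma \ref{lem-identities}(1), $\Delta_t$ is the sum
of $f^*(K_{\bM_g}+t\lambda)$, the nef and $f$-big class $\sum c_i\omega_i$, and
an effective divisor. So it is big, by Theorem \ref{thm-AFS}(3). By Lemma
\ref{lem-sections}, $L$ is big and its section ring is finitely generated. A nef
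and big divisor with finitely generated section ring on a normal projective
variety is semiample (\cite[Theorem 2.3.15]{Laz04}).
\end{proof}

It remains to interpret $Y\to X$ in terms of curves. A \emph{fork} is a triple
point together with tails of types $(0,\{i\})$ and $(0,\{j\})$ at two of its
branches. The scalings of these two lines act simply transitively on the ways of
gluing the triple point. So a fork contributes neither moduli nor automorphisms
beyond the point at which it is attached.

Let $\cZ^\circ\subset\cZ$ be the open substack of curves whose fork tails
contain no separating node. Such a tail $(E,q,x_i,x_j)$ has trivial dualizing
sheaf (\cite{Smy11a}), and $q+x_i+x_j$ embeds it as a plane cubic. Let $\Lambda$
be the extension of $\varphi_{\cA*}\Delta_t$ to $\cW_\cA$. The next construction
adapts Smyth's contraction of elliptic subcurves \cite{Smy11a} and the weighted
blow-ups of \cite{CL13}.

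\begin{lemma}\label{lem-contraction}
There is a morphism $\rho:\cZ^\circ\to\cW_\cA$ that replaces fork tails by forks
and collapses light tails. Its image is open, it is proper and of
Deligne--Mumford type over its image, and $\rho^*\Lambda=L$.
\end{lemma}

\begin{proof}
We first treat fork tails, with target $\cW=\cW_{(1,\dots,1)}$. They are
pairwise disjoint, so we consider one of them. On a smooth chart of $\cZ^\circ$,
let $z=0$ be the divisor along which it persists. In the smooth total space,
blow up the sections $x_i,x_j$ over this divisor. The strict transform of the
family of tails is a Cartier divisor, with conormal bundle $\cO(q+x_i+x_j)$ on
each fiber. This bundle is ample and its positive powers have no $H^1$. So the
divisor can be contracted onto $\{z=0\}$, by \cite[Section 6]{Art70}.

By the theorem on formal functions, the associated graded ring along the image
is the homogeneous coordinate ring of the cubics $\Phi(x,y,z)=0$, in which $z$
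cuts out $q+x_i+x_j$. Hence the new family is locally a hypersurface with
leading form $\Phi$. It is flat, and its fibers over $z=0$ have forks. The
contraction is unique, so it defines a morphism $\cZ^\circ\to\cW$.

Let $U$ be a small versal deformation of a curve in the image. Near the triple
point the family is
\[
xy(x+y)+u_1xy+u_2x+u_2'y+u_3=0,
\]
where $u_1,u_2,u_2',u_3$ are part of a coordinate system. Let
$\widetilde U\to U$ be the stack-theoretic blow-up with weights $(1,2,2,3)$ and
exceptional divisor $z=0$. Pull back the family, blow up $x=y=z=0$, and contract
the two lines. This reverses the construction above, so it gives a birational
morphism of smooth stacks $\widetilde U\to\cZ^\circ\times_\cW U$. Every tail
$(E,q,x_i,x_j)$ has an equation
\[
xy(x+y)+u_1xyz+u_2xz^2+u_2'yz^2+u_3z^3=0,\qquad u\ne0,
\]
which is unique up to scaling $z$. So the morphism is bijective on points and on
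automorphism groups. The boundary divisor pulls back to the reduced divisor
$z=0$. Hence the morphism is \'etale in codimension one, therefore \'etale, and
therefore an isomorphism. Thus $\cZ^\circ\to\cW$ is locally a weighted blow-up
of an open substack.

Hassett's reduction only changes a curve near its light tails, so it extends to
a proper surjective morphism $\cW\to\cW_\cA$. The image of $\cZ^\circ$ is a
union of its fibers. We let $\rho$ be the composition. Away from the fork tails,
$\rho^*\Lambda=L$ by Theorem \ref{thm-Moon}. The coefficients along the divisors
of fork tails also agree, since both classes have degree zero on the pencils in
the proof of Lemma \ref{lem-sections}.
\end{proof}

\begin{lemma}\label{lem-comparison}
The $(t,\cA)$-semistable curves form an open substack $\cMga(t)$ of the image of
$\rho$, and its preimage is $\cY$.
\end{lemma}

\begin{proof}
Suppose a fork tail of a curve in $\cZ$ contains a separating node. Then it
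contains a genus one piece with two ends, which are nodes or marked points. Up
to exchanging $i$ and $j$, their values $\beta$ are $(\mu-c_i-c_j,2)$ or
$(2,c_i)$. Both sums are less than $\mu$. So $\cY\subset\cZ^\circ$ by Lemma
\ref{lem-Y}. The sections of $mL$ descend along $\rho$. So by Proposition
\ref{prop-semiample}, $\cY$ is the preimage of an open substack $\cV$ of the
image. We must show that $\cV$ consists of the semistable curves.

First, a semistable curve $C$ lies in the image of $\rho$. At a triple point
some branch has $c_p=2$. By (S1), (S2) and $\mu<5$, the other two have $c_p<2$.
So the triple point belongs to a fork with $2+c_i+c_j\le\mu$. A tail of type
$(1,\emptyset)$ at a branch $p$ of a tacnode would have $b_p\ge\mu$, contrary to
(S1) and (S2). Now replace the forks by smooth fork tails, and the coincident
markings by rational tails. The log canonical bundle remains ample because $C$
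has no fork tails. We obtain a curve in $\cZ^\circ$ over $C$.

So let $C=\rho(C^+)$, where we may choose $C^+$ with smooth fork tails. We
compare Definition \ref{dfn-semistable} for $C$ with Lemma \ref{lem-Y} for
$C^+$. Coincident markings $I$ have the forced value $c_I$, and the third branch
of a fork has the forced value $\mu-c_i-c_j$. These are the values of $\beta$ at
the corresponding nodes of $C^+$. So numbers $b_p$ can be transferred between
the two curves. Conditions (S2), (S3), and (S4) for two ends are then the same
on both.

Suppose $C^+\in\cY$. Then (S1) holds because $\beta\ge c$. A genus one piece of
$C$ has at least two ends, one of which is unmarked, and every end other than a
single marking has $b_p\ge2$. As in \eqref{eqn-five}, it remains to check (S4)
for a tail of type $(1,\{i,j\})$ at a point $p$. There
$b_p\ge\beta_p\ge\mu-c_i-c_j$. So $C$ is semistable.

Suppose $C$ is semistable. We need $b_p\ge\beta_p$ at each tacnode with branches
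$p,q$. If $\beta_p>c_p$, then $\beta_p=\mu-c_i-c_j$, and there is either a tail
of type $(1,\{i,j\})$ at $p$ or a tail of type $(0,\{i,j\})$ at $q$. In the
first case (S4) gives the inequality. In the second case suppose it fails, so
that $b_q>c_i+c_j$. By (S3), $q$ is not on a two-pointed line. Neither is $p$,
by (S3) and by (S4) for the union of the two lines. We may therefore reset
$b_q=c_i+c_j$ and $b_p=\beta_p$. This preserves (S4), because $q$ is not an end
of a genus one piece. Hence $C^+\in\cY$.
\end{proof}

\begin{lemma}\label{lem-gms}
The stack $\cV=\cMga(t)$ has a proper good moduli space $V$.
\end{lemma}

\begin{proof}
For a discrete valuation ring $R$ with uniformizer $\varpi$ and fraction field
$K$, let $\mathfrak S$ be either $\Theta_R=[\mathbb{A}^1_R/\mathbb{G}_m]$ or
$[\spec(R[x,y]/(xy-\varpi))/\mathbb{G}_m]$, with closed point $0$. By
\cite[Theorem A]{AHH23}, a stack of finite type over $\mathbb{C}$ with affine
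diagonal has a separated good moduli space if and only if every morphism to it
from such an $\mathfrak S\setminus0$ extends to $\mathfrak S$. In particular
$\cY$ has this property.

Consider a morphism $\mathfrak S\setminus0\to\cV$. Its source is the union of
$\spec R$ with either $\Theta_K$ or a second copy of $\spec R$. The morphism
$\cY\to\cV$ is proper, surjective and of Deligne--Mumford type. So the given
morphism lifts to $\cY$ after extending $R$ and, in the first case, passing to a
root stack of $\Theta_K$, which is a power map $\Theta_K\to\Theta_K$. These
operations come from a faithfully flat morphism $\mathfrak S'\to\mathfrak S$ of
stacks of the same kind. The lift extends to $\mathfrak S'$, so we get
$\mathfrak S'\to\cV$.

This morphism has a descent datum over $\mathfrak S\setminus0$. The datum
extends, because $\cV$ has affine diagonal and functions extend across $0$ after
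any flat base change. So the morphism descends to $\mathfrak S$. Thus $V$ exists
and is separated. It is proper because $Y\to V$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
The sections of $mL$ descend to $\cV$ and have no base points there. So the
morphism of Proposition \ref{prop-semiample} factors as $Y\to V\to X$. We show
that every curve contracted by $Y\to X$ is contracted by $Y\to V$. Since the
fibers of $Y\to X$ are connected, $V\to X$ is then bijective and birational, and
hence an isomorphism because $X$ is normal.

Let $B$ be a family of type $\Gamma$, lifted to $\tM$, that dominates such a
curve. Choose $b$ in the relative interior of the set of elements active at its
generic point. Since $L\cdot B=0$, we have $d(B,b)=0$. Let $\Sigma$ be the set
of edges $e$ that attach a light tail or a fork tail and have $b_e=\beta_e$. By
Proposition \ref{prop-positivity}, every moving vertex outside these tails lies
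in a small subcurve.

Let $e\in\Sigma$. By the choice of $b$, every active element takes the value
$\beta_e$ at $e$. A local section of $\pi_*\cO(mL)$ that vanishes on $D_e$ is a
combination of monomials \eqref{eqn-monomials} divisible by $z_e$. None of these
is active, so the section vanishes on the image of $B$ in $Y$. Therefore this
image lies in the image of $D_e\cap\cY$, and the closed points of $\cY$ over it
lie in $D_e$.

We can thus find a family $B'\to\cY$ over an affine curve that dominates the
image of $B$ and has all the nodes in $\Sigma$. Replace the maximal tails cut
off by $\Sigma$ with constant smooth tails, and call the new family $B''$. Its
fibers have the same images under $\rho$ as those of $B'$. So $B''$ lies in
$\cY$ and has the same image in $V$ as $B'$. In particular it maps to a point of
$X$.

The operation of Theorem \ref{thm-AFS}(1) acts separately on the two sides of a
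separating node. Outside the tails its result is constant along $B$, and hence
along $B'$. So $B''$ also maps to a point of $Z$. But $Y\to Z\times X$ is
finite, since $L$ is ample over $Z$. Therefore $B''$ maps to a point of $Y$, and
$B$ maps to a point of $V$.
\end{proof}

\begin{remark}\label{rem-sharp}
Let $g\ge4$. Take a general complete curve $B$ in the weighted projective stack
of genus two curves $y^2=x^5+u_2x^3+u_3x^2+u_4x+u_5$. Its fibers have at most
one node. Attach them at infinity to a fixed smooth $n$-pointed curve of genus
$g-2$. The resulting curves are $(t,\cA)$-semistable throughout our range. On
the genus two part $\kappa=2\lambda$ and $\lambda=4\psi$, so
$\Delta_t\cdot B=(t-13/2)\deg\lambda$. Hence for $t\le13/2$ the sections of
$m\Delta_t$ do not separate these curves, and the bound in Theorem
\ref{thm-main}(2) cannot be lowered for any $\cA$. These are the Weierstrass
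tails of the second flip in \cite{AFSW17}.
\end{remark}

\end{document}
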